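\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\DeclareMathOperator*{\Res}{Res}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the Jouhet--Mosaki theorem on $q$-analogues of Dirichlet's beta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small\emph{2020 Mathematics Subject Classification}: Primary 11J72; Secondary 33D15.}

\bigskip

\noindent{\small\textbf{Abstract.}
Let $\beta_q(s)=\sum_{k\geq1}k^{s-1}q^k/(1+q^{2k})$, where $1/q$ is an integer other than $\pm1$. For odd $A$, Jouhet and Mosaki bounded from below the dimension $\delta$ of the $\Q$-span of $1,\beta_q(2),\beta_q(4),\dots,\beta_q(A-1)$. We give a short, self-contained proof of their theorem, in the stronger form $A\leq(2\delta+1)(5\delta+1)$. The linear forms are sums of residues involving a generating function of the even values alone. One factorization gives both their denominators and the size of their coefficients, and no cyclotomic polynomials are needed. It also follows that one of $\beta_q(2),\beta_q(4),\dots,\beta_q(18)$ is irrational.}

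\section{Introduction}

Let $\chi$ be the odd Dirichlet character modulo $4$. Its $L$-function is Dirichlet's beta function
$$\beta(s)=\sum_{m\geq1}\frac{\chi(m)}{m^s}.$$
For odd $s\geq1$, the number $\beta(s)$ is a nonzero rational multiple of $\pi^s$, hence transcendental. The even values are much harder. Rivoal and Zudilin \cite{RZ} proved that infinitely many of them are irrational, including one of $\beta(2),\dots,\beta(14)$. The bound $14$ was lowered to $12$ by Zudilin \cite{Zu} and to $10$ by Lai and Zhou \cite{LZ}, and the irrationality of $\beta(2)$ has recently been announced \cite{OA,Su}. None of these results is used below.

For $|q|<1$ and integers $s\geq1$, Jouhet and Mosaki \cite{JM} introduced the $q$-analogues
\begin{equation}\label{betaq}
\beta_q(s):=\sum_{k\geq1}k^{s-1}\frac{q^k}{1+q^{2k}}.
\end{equation}
Using modular forms, they showed that $\beta_q(s)$ is transcendental when $s$ is odd and $q\neq0$ is algebraic. Their main theorem deals with even $s$, and parallels the work of Krattenthaler, Rivoal and Zudilin \cite{KRZ} on $q$-zeta values. For an odd integer $A\geq3$, put
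$$\delta=\delta_q(A):=\dim_\Q\bigl(\Q+\Q\beta_q(2)+\Q\beta_q(4)+\dots+\Q\beta_q(A-1)\bigr).$$

\begin{theo}[Jouhet--Mosaki]\label{thJM}
Let $1/q\in\Z\setminus\{-1,1\}$ and let $A\geq3$ be odd. Then $\delta\geq f(A)$, where
$$f(A):=\max_{\substack{r\in\N\\ 1\leq r<A/2}}f(r;A),\qquad
f(r;A):=\frac{4rA+A-4r^2}{\left(\frac{48}{\pi^2}+2\right)A+8r^2-\frac{16}{\pi^2}+\frac{16r}{3}}.$$
As $A\to+\infty$, one has $f(A)\sim\dfrac{\pi}{2\sqrt{\pi^2+24}}\sqrt A$.
\end{theo}

The only earlier proof we know of is the one in \cite{JM}. The purpose of this note is to give a simpler one, which yields a stronger statement:

\begin{theo}\label{thmain}
Let $1/q\in\Z\setminus\{-1,1\}$ and let $A\geq3$ be odd. Then
$$A\leq(2\delta+1)(5\delta+1).$$
\end{theo}

Solving for $\delta$, we see that the constant $\pi/(2\sqrt{\pi^2+24})=0.269\ldots$ can be replaced by $1/\sqrt{10}=0.316\ldots$:

\begin{coro}
Under the same assumptions, $\delta>\sqrt{A/10}-7/20$.
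\end{coro}

Taking $A=19$ removes $\beta_q(20)$ from the list in \cite[Corollary~1.3]{JM}:

\begin{coro}
If $1/q\in\Z\setminus\{-1,1\}$, then $\beta_q(2),\beta_q(4),\dots,\beta_q(18)$ are not all rational.
\end{coro}

As in \cite{JM}, the dimension is bounded by means of Nesterenko's criterion \cite{Ne}. For completeness, a proof of the case we need is given in Section~\ref{seccrit}.

\begin{prop}[Nesterenko]\label{crit}
Let $b>1$ and $\sigma,\tau>0$. Let $v_1,\dots,v_N$ be real numbers, and let $L_n=\sum_ka_{k,n}v_k$, with $a_{k,n}\in\Z$, satisfy
$$|L_n|=b^{-\sigma n^2+o(n^2)},\qquad \max_k|a_{k,n}|\leq b^{\tau n^2+o(n^2)}\qquad(n\to+\infty).$$
Then $\dim_\Q(\Q v_1+\dots+\Q v_N)\geq1+\sigma/\tau$.
\end{prop}

Here is the construction. Put $p=1/q$, $b=|p|$ and $y_k=p^k+p^{-k}$. Fix an integer $\rho$ with $1\leq\rho<A$, and for $n\geq1$ set
\begin{equation}\label{defS}
R_n(y):=\frac{\prod_{i=1}^{\rho n}(y-y_{2i-1})}{\prod_{i=1}^{n}(y-y_{2i})^A},
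\qquad
S_n:=\sum_{\substack{m\geq1\\ m\text{ odd}}}\chi(m)R_n(y_m).
\end{equation}
Lemmas \ref{lemPhi} and \ref{lemform} give
\begin{equation}\label{form}
S_n=P_{0,n}+P_{1,n}\gamma_1+\dots+P_{A-1,n}\gamma_{A-1},
\end{equation}
where the $\gamma_k$ do not depend on $n$ and lie in $\Q\beta_q(2)+\Q\beta_q(4)+\dots+\Q\beta_q(A-1)$. Lemma~\ref{lemarith} gives a rational number $D_n$ such that every $D_nP_{k,n}$ is an integer. Lemmas \ref{lemS}--\ref{lemD} state that, as $n\to+\infty$,
\begin{equation}\label{sizes}
\begin{gathered}
|S_n|=b^{-2\rho(A-\rho)n^2+O(n)},\\
|P_{k,n}|\leq b^{(\rho^2-A)n^2+O(n)},\qquad
|D_n|=b^{(\rho^2+6A)n^2+O(n)}.
\end{gathered}
\end{equation}
We now deduce both theorems from these lemmas.

\begin{proof}[Proof of Theorem~\ref{thmain}]
Apply Proposition~\ref{crit} to $L_n=D_nS_n$. By \eqref{sizes} we have $\sigma=2A\rho-3\rho^2-6A$ and $\tau=2\rho^2+5A$, so
\begin{equation}\label{bound}
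\delta\geq1+\frac\sigma\tau=\frac{2A\rho-\rho^2-A}{2\rho^2+5A}.
\end{equation}
This also holds when $\sigma\leq0$, since $\delta\geq1$. Equivalently,
$$(2\rho-5\delta-1)A\leq(2\delta+1)\rho^2\qquad(1\leq\rho<A).$$
If $A\leq5\delta+1$ there is nothing to prove. Otherwise take $\rho=5\delta+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thJM}]
Put $c=48/\pi^2+2>6.8$. Theorem~\ref{thmain} implies $A\leq(2\delta+1)(c\delta-1)$. Indeed, $5\delta+1\leq c\delta-1$ if $\delta\geq2$, and if $\delta=1$ the odd integer $A$ is at most $17<3(c-1)$. Hence, for every $r\geq1$,
$$4rA-4(2\delta+1)r^2\leq\frac{A^2}{2\delta+1}\leq(c\delta-1)A,$$
that is, $4rA+A-4r^2\leq\delta(cA+8r^2)$. The denominator of $f(r;A)$ exceeds $cA+8r^2$, so $f(r;A)\leq\delta$.

Finally, $cA+8r^2\geq4r\sqrt{2cA}$ gives $f(A)\leq\sqrt{A/(2c)}+1/c$, while $r=\lfloor\sqrt{cA/8}\rfloor$ gives $f(r;A)\sim\sqrt{A/(2c)}$. It remains to note that $1/\sqrt{2c}=\pi/(2\sqrt{\pi^2+24})$.
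\end{proof}

\begin{rem}
The general scheme, in which one sums a rational function and applies Nesterenko's criterion, is that of Ball and Rivoal \cite{BR}. It was carried over to $q$-series in \cite{KRZ}, and $S_n$ is a close relative of the very-well-poised series of \cite{JM}. Placing zeros between the poles, so that the summation can start at the centre of symmetry, is a device used by Zudilin \cite[Section~2]{Zu} for the classical beta values. Residue calculus has long been used for the irrationality of $q$-series, for instance in \cite{Bo,BV}. Section~\ref{seccomp} lists the steps of \cite{JM} that are avoided here.
\end{rem}

Section~2 fixes the notation and records a factorization used throughout. The linear form \eqref{form} is obtained in Section~3, its denominator in Section~4, and the estimates \eqref{sizes} in Section~5. Section~6 contains the proof of the criterion and some comments.

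\section{Notations}

We keep $q$, $A$ and $\rho$ fixed, and implied constants depend only on them. The letter $m$ always denotes an odd positive integer, and $[u^k]h$ is the coefficient of $u^k$ in a power series $h$. The numbers $y_1,y_2,\dots$ are distinct, because $|y_k|=b^k+b^{-k}$ increases with $k$.

For $N\geq0$ put
$$\Pi_N:=\prod_{l=1}^N(p^{2l}-1).$$
Gaussian binomial coefficients are polynomials with integer coefficients, by the $q$-Pascal rule (see \cite{GR}). Hence $\Pi_N\Pi_{N'}$ divides $\Pi_{N+N'}$. Moreover, the products $\prod_{l\geq1}(1\pm b^{-l})$ converge to positive limits, so
\begin{equation}\label{prod}
\prod_{l\in I}(1-q^l)=b^{O(1)}\quad\text{uniformly over finite sets $I$ of positive integers.}
\end{equation}

For $l\in\Z$, define a polynomial $\lambda_l\in\Z[u]$ of degree one by
$$\lambda_l(u):=\begin{cases}p^l(1+u)-1&\text{if }l\geq0,\\ 1+u-p^{-l}&\text{if }l\leq0.\end{cases}$$
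Thus $\lambda_0=u$ and $\lambda_l(0)=\pm(p^{|l|}-1)$. Near the point $y_{2j}$, $j\geq1$, we use the local coordinate $u$ given by
\begin{equation}\label{coord}
y=z+1/z,\qquad z=p^{2j}(1+u).
\end{equation}
It is a local coordinate because $dy/du=p^{2j}-p^{-2j}\neq0$ at $u=0$. From $y-y_k=(z-p^k)(z-p^{-k})/z$ we get, for all $k\geq1$,
\begin{equation}\label{factor}
y-y_k=p^{-\max(2j,k)}\,\frac{\lambda_{2j-k}(u)\,\lambda_{2j+k}(u)}{1+u}.
\end{equation}

\section{A sum of residues}

\subsection{An auxiliary function}

Consider the meromorphic functions
$$G(y):=\sum_m\frac{\chi(m)}{y_m-y},\qquad \Phi(z):=(z-1/z)\,G(z+1/z).$$
The series converges locally uniformly away from the points $y_m$. The next lemma shows that the expansions of $\Phi$ at $1,p^2,p^4,\dots$ involve $\beta_q(s)$ for even $s$ only.

\begin{lem}\label{lemPhi}
Near $u=0$ we have $\Phi(1+u)=\sum_{k\geq1}\gamma_ku^k$, where $\gamma_k$ is a rational linear combination of the $\beta_q(s)$ with $s$ even and $2\leq s\leq k+1$. Moreover, for $j\geq1$,
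\begin{equation}\label{shift}
(-1)^j\Phi\bigl(p^{2j}(1+u)\bigr)=\Phi(1+u)+T_j(u),\qquad
T_j:=\sum_{m<2j}\chi(m)\Bigl(1+\frac2{\lambda_m}\Bigr).
\end{equation}
\end{lem}

\begin{proof}
By partial fractions, $\Phi(z)=F(z)-F(1/z)$ with
$$F(z):=\sum_m\chi(m)\frac{q^mz}{1-q^mz}.$$
For $|z|<b$, expanding the geometric series gives $F(z)=\sum_{k\geq1}z^kq^k/(1+q^{2k})$. By \eqref{betaq} we therefore have, for $|t|<\log b$,
$$\Phi(e^t)=2\sum_{\substack{s\geq2\\ s\text{ even}}}\beta_q(s)\frac{t^{s-1}}{(s-1)!}.$$
Substituting $t=\log(1+u)$ proves the first assertion.

Since $\chi(m+2)=-\chi(m)$, we have $F(p^2z)+F(z)=pz/(1-pz)$. Subtracting the same identity at $1/(p^2z)$ yields
$$\Phi(p^2z)+\Phi(z)=\frac{1+pz}{1-pz}.$$
At $z=p^{2j-2}(1+u)$ the right-hand side is $-(1+2/\lambda_{2j-1})$, and \eqref{shift} follows by induction on $j$.
\end{proof}

As $A$ is odd, $\gamma_1,\dots,\gamma_{A-1}$ lie in the span of $\beta_q(2),\beta_q(4),\dots,\beta_q(A-1)$.

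\subsection{Linear combination in $1,\gamma_1,\dots,\gamma_{A-1}$}

For $1\leq j\leq n$, and with $y$ as in \eqref{coord}, put $U_j(u):=u^AR_n(y)/(1+u)$. Applying \eqref{factor} to each factor of $R_n$, we find
\begin{equation}\label{U}
U_j=p^{-e_j}\,\frac{V_j}{W_j^A},\qquad V_j\in\Z[u],\qquad
W_j:=\prod_{\substack{j-n\leq l\leq j+n\\ l\neq0,\ l\neq j}}\lambda_{2l}.
\end{equation}
Here $V_j=(1+u)^{(A-\rho)n-1}\prod_{m<2\rho n}\lambda_{2j-m}\lambda_{2j+m}$, and
\begin{equation}\label{e}
\begin{split}
e_j&:=\sum_{i=1}^{\rho n}\max(2j,2i-1)-A\sum_{i=1}^n\max(2j,2i)\\
&\phantom{:}=\rho^2n^2+j^2-A(n^2+j^2+n-j)\ \leq\ (\rho^2-A)n^2.
\end{split}
\end{equation}
In particular $U_j$, like $T_j$, is holomorphic at $u=0$.

\begin{lem}\label{lemform}
The identity \eqref{form} holds with
$$P_{0,n}:=\sum_{j=1}^n(-1)^j[u^{A-1}](U_jT_j),\qquad
P_{k,n}:=\sum_{j=1}^n(-1)^j[u^{A-1-k}]U_j\quad(1\leq k<A).$$
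\end{lem}

\begin{proof}
Since $\rho<A$, the rational function $R_n(y)/(y_m-y)$ is $O(y^{-2})$ at infinity. Its residues at $y_2,y_4,\dots,y_{2n}$ therefore add up to $R_n(y_m)$. Multiply by $\chi(m)$ and sum over $m$, using uniform convergence on small circles around these points. In the coordinate \eqref{coord} we have $G(y)\,dy=\Phi(z)\,dz/z=\Phi(z)\,du/(1+u)$, so
$$S_n=\sum_{j=1}^n\Res_{y=y_{2j}}R_n(y)G(y)\,dy
=\sum_{j=1}^n[u^{A-1}]\Bigl(U_j(u)\,\Phi\bigl(p^{2j}(1+u)\bigr)\Bigr).$$
Now insert \eqref{shift}.
\end{proof}

\section{Arithmetical properties}

Define
$$E_n:=\frac{\Pi_{2n}}{\Pi_n}=\prod_{n<l\leq2n}(p^{2l}-1),\qquad
D_n:=p^{(\rho^2-A)n^2}\,\Pi_{2n}^A\,E_n^A.$$

\begin{lem}\label{lemarith}
For $0\leq k<A$ we have $D_nP_{k,n}\in\Z$.
\end{lem}

\begin{proof}
Every integer $l$ with $1\leq l\leq2n$ has a multiple in $(n,2n]$. Hence $E_n$ is divisible by $p^{2l}-1$, and so by $p^l-1$, for all such $l$. Consequently $\lambda(0)$ divides $E_n$ for each linear polynomial $\lambda$ occurring in the definition of $W_j$ or of $T_j$. Expanding a geometric series, we see that $\lambda(0)/\lambda$ belongs to the ring
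$$\mathcal O:=\Z[[u/E_n]]=\{h\in\Q[[u]]:\ E_n^k\,[u^k]h\in\Z\text{ for all }k\geq0\}.$$
Thus $W_j(0)/W_j\in\mathcal O$ and $E_nT_j\in\mathcal O$.

By its definition, $W_j(0)$ divides $\Pi_{n-j}\Pi_{n+j}$, which divides $\Pi_{2n}$. So $\Pi_{2n}/W_j\in\mathcal O$, and \eqref{U} and \eqref{e} give
$$p^{(\rho^2-A)n^2}\,\Pi_{2n}^A\,U_j\in\mathcal O.$$
Therefore $D_nU_j$ and $D_nU_jT_j$ both lie in $E_n^{A-1}\mathcal O$. Their coefficients of degree at most $A-1$ are integers, which proves the lemma.
\end{proof}

\section{Asymptotic estimates}

We prove the three estimates \eqref{sizes} in turn. In this section $n\to+\infty$.

\subsection{The series $S_n$}

\begin{lem}\label{lemS}
We have $|S_n|=b^{-2\rho(A-\rho)n^2+O(n)}$.
\end{lem}

\begin{proof}
The terms of \eqref{defS} with $m<2\rho n$ vanish. For $m>2\rho n$, the identity $y_m-y_k=p^m(1-q^{m-k})(1-q^{m+k})$ and \eqref{prod} give
$$|R_n(y_m)|=b^{-(A-\rho)nm+O(1)},$$
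uniformly in $m$ and $n$. Hence $S_n$ equals its term of index $m=2\rho n+1$ multiplied by $1+O(b^{-2n})$.
\end{proof}

\subsection{The coefficients $P_{k,n}$}

\begin{lem}\label{lemP}
For $0\leq k<A$ we have $|P_{k,n}|\leq b^{(\rho^2-A)n^2+O(n)}$.
\end{lem}

\begin{proof}
Since $b\geq2$, the inequalities $\frac14b^{|l|}\leq|\lambda_l(u)|\leq2b^{|l|}$ hold on the disc $|u|\leq\frac14$ if $l\neq0$, and on its boundary if $l=0$. So $U_j$ and $T_j$ have no pole in this disc, and $T_j=O(n)$ there. As $|2j-k|+(2j+k)=2\max(2j,k)$, formula \eqref{factor} shows that on the circle $|u|=\frac14$
$$|y-y_k|=b^{\max(2j,k)+O(1)},\qquad\text{whence}\qquad|U_j(u)|=b^{e_j+O(n)}.$$
The result follows from Cauchy's inequalities and \eqref{e}.
\end{proof}

\subsection{The denominator $D_n$}

\begin{lem}\label{lemD}
We have $|D_n|=b^{(\rho^2+6A)n^2+O(n)}$.
\end{lem}

\begin{proof}
By \eqref{prod}, $\Pi_N=b^{N(N+1)+O(1)}$. Hence $\Pi_{2n}E_n=\Pi_{2n}^2/\Pi_n=b^{7n^2+O(n)}$.
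\end{proof}

This completes the proofs of Theorems \ref{thJM} and \ref{thmain}.

\section{Concluding remarks}

\subsection{Nesterenko's criterion}\label{seccrit}

Fischler and Zudilin \cite{FZ} gave a short proof of the criterion by means of Minkowski's theorem (see also \cite{Ch}). One can also argue by counting, as follows. We claim no novelty for this argument.

\begin{proof}[Proof of Proposition~\ref{crit}]
The group $\Gamma=\Z v_1+\dots+\Z v_N$ is free, and its rank $d$ is the dimension in question. Fix a basis of $\Gamma$, and define the height of an element as the largest absolute value of its coordinates. After shifting the index, we may assume that $L_n\neq0$ for all $n\geq1$. Put $L_0=1$.

Given $x\in[0,1]$, divide $x$ by $|L_1|$ with remainder, divide the remainder by $|L_2|$, and so on. This produces integers $h_i$ such that
$$0\leq x-\sum_{i=1}^nh_i|L_i|<|L_n|,\qquad 0\leq h_i\leq|L_{i-1}/L_i|=b^{o(i^2)}.$$
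So $x$ is within $|L_n|$ of an element of $\Gamma\cap[0,1]$ of height at most $H_n=b^{\tau n^2+o(n^2)}$, where $H_n$ does not depend on $x$. There are at most $CH_n^{d-1}$ such elements, with $C$ independent of $n$, because fixing $d-1$ coordinates leaves boundedly many choices for the last. Hence $1\leq CH_n^{d-1}|L_n|$, and letting $n\to+\infty$ gives $(d-1)\tau\geq\sigma$.
\end{proof}

\subsection{Comparison with the original proof}\label{seccomp}

Lemmas \ref{lemS} and \ref{lemP} rest on the same principles as their counterparts in \cite{KRZ,JM}, namely a dominant first term and Cauchy's formula. The simplification lies in the other three steps.

\begin{itemize}
\item In \cite[Lemmas 3.1--3.3]{JM}, the odd values are eliminated through a symmetry $q\leftrightarrow1/q$ of the partial fraction coefficients, identities for Stirling numbers, and a limit in an additional variable. Here they never appear, because $\Phi(e^t)$ is an odd function of $t$.

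\item In \cite[Lemmas 4.1 and 4.3--4.5]{JM}, the denominator requires four families of elementary rational functions, a count of cyclotomic valuations, and the formulas of Leibniz and Fa\`a di Bruno. Here it is read off from \eqref{U}. The same exponent $e_j$ governs the power of $p$ in the denominator and the size of the coefficients.

\item In \cite[Lemmas 5.3--5.5]{JM}, the growth of the denominator depends on the asymptotics of three products of cyclotomic polynomials, two found by M\"obius inversion and one quoted. Here $D_n$ is made of a power of $p$ and the products $\Pi_n$ and $\Pi_{2n}$, so its size is immediate.
\end{itemize}

\subsection{A refinement}

Cyclotomic polynomials can still be used to improve the constants. Let $d_N(x)$ be the monic least common multiple of $x-1,\dots,x^N-1$. The proof of Lemma~\ref{lemarith} only requires $E_n$ to be a nonzero common multiple of the $p^{2l}-1$ with $1\leq l\leq2n$, so we may replace $E_n$ by $d_{2n}(p^2)$. For fixed $|x|>1$ it is known \cite{BV,VA} that $\log|d_N(x)|\sim(3/\pi^2)N^2\log|x|$. The size of $E_n$ thus drops from $b^{3n^2+O(n)}$ to $b^{24n^2/\pi^2+o(n^2)}$, and \eqref{bound} becomes
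$$\delta\geq\frac{2A\rho-\rho^2-A}{2\rho^2+(2+24/\pi^2)A}\qquad(1\leq\rho<A).$$
For $A=17$ and $\rho=6$ the right-hand side exceeds $151/148$. Hence one of $\beta_q(2),\beta_q(4),\dots,\beta_q(16)$ is already irrational.

\end{document}
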